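# The complete RO(K)-graded homotopy of the Klein-four norms of 𝔽₂

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let K be the Klein four-group and D a subgroup of order two. Guillou, Keyes and Mehrle computed the homotopy Mackey functors of $HN_e^K\mathbb F_2$ and $HN_D^K\underline{\mathbb F}_2$ on a rank-two subgroup of $RO(K)\cong\mathbb Z^4$. We compute them in every degree, including all additive extensions, restrictions and transfers. We also determine the two coefficient rings modulo nilpotents, and the exact set of degrees in which the maps to $H\underline{\mathbb F}_2$ are isomorphisms. Finally, we compute the positive cone of $HN_e^G\mathbb F_2$ additively for every elementary abelian 2-group $G$.

## 1. Introduction

Let $H_1,H_2,H_3=D$ be the subgroups of order two in $K=C_2\times C_2$. Let $\sigma_i$ be the sign representation with kernel $H_i$, and put $\bar\rho=\sigma_1+\sigma_2+\sigma_3$. Write
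$$F=\underline{\mathbb F}_2,\qquad N=N_e^K\mathbb F_2,\qquad N_D=N_D^K\underline{\mathbb F}_2 .$$

**Previous results.** The best results I know for $N$ and $N_D$ are Theorems A and B of Guillou–Keyes–Mehrle [GKM]. They give the homotopy Mackey functors in the degrees $\mathbb Z\{1,\bar\rho\}$, and a range of those degrees in which the maps to $HF$ are isomorphisms. The same degrees were treated for constant integral coefficients by Slone [Sl] and for Burnside coefficients by Keyes [Ke].

For $F$, all degrees are known by Holler–Kriz [HK] and Ellis-Bloor [EB]; see also [GY]. The positive cone with constant coefficients is known in every rank [HK, HS]. The recent papers [GK] and [HMZ] study slices and self-injectivity, respectively.

**What is new.** Theorems A–C below compute the homotopy Mackey functors of $HN$ and $HN_D$ on all of $RO(K)$. This includes the mixed degrees, where the $\sigma_i$ occur with different signs. Theorem D gives the rings modulo nilpotents and replaces the comparison ranges of [GKM] by a necessary and sufficient condition. Theorem E treats elementary abelian groups of any rank.

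I do not determine products involving nilpotent classes. In higher rank I treat only the homology groups of actual representation spheres.

The method is to map to Borel cohomology, viewed as a space of rational functions. The images of this map for a Mackey functor and for its dual determine the answer. The use of inverses of linear forms follows [HK, HS], and the use of duality follows [GY, Sl].

## 2. Statements

Throughout, $V=\sum v_i\sigma_i$ with $v_i\in\mathbb Z$, and $s=v_1+v_2+v_3$. Put
$$\underline h_n(V;M)=\underline\pi_{\,n-V}HM=\underline\pi_n(S^V\wedge HM).$$
Let $h_n(V)$ be its value at $K/K$, and let $\ell_n(V)=\log_2|h_n(V)|$ be the length of that group. Write $x_+=\max(x,0)$, and let $[P]$ be $1$ or $0$ according as $P$ is true or false.

Let $M^*=\operatorname{Hom}(M,\mathbb Q/\mathbb Z)$, with restrictions and transfers interchanged. Brown–Comenetz duality gives
$$\underline h_n(V;M)^*\cong \underline h_{-n}(-V;M^*).\tag{1}$$
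A star on any other symbol means that it is formed for $M^*$.

We attach the following data to six Mackey functors, with $c_n=0$ for $n\le -2$. The known cases $F$ and $F^*$ are included for use in Theorem D.

| $M$ | $J$ | $(\epsilon_1,\epsilon_2,\epsilon_3)$ | $c_{-1}$ | $c_0$ | $c_1$ | $c_n,\ n\ge2$ |
|---|---|---|---|---|---|---|
| $N,\ N^*$ | $\{1,2,3\}$ | $(0,0,0)$ | 1 | 0 | 3 | $2n$ |
| $N_D$ | $\{1,2\}$ | $(0,0,0)$ | 1 | 1 | 3 | $2n+1$ |
| $N_D^*$ | $\{1,2\}$ | $(0,0,2)$ | 0 | 0 | 2 | $2n-1$ |
| $F$ | $\emptyset$ | $(0,0,0)$ | 1 | 3 | 5 | $2n+3$ |
| $F^*$ | $\emptyset$ | $(2,2,2)$ | 0 | 0 | 0 | $2n-3$ |

Let $\Gamma_i=\{0,2,3,4,\dots\}$ if $i\in J$, and $\Gamma_i=\{k\in\mathbb Z: k\ge\epsilon_i\}$ otherwise. Put $\gamma_i(k)=\#\{m\in\Gamma_i:m\le k\}$.

Let
$$\Lambda=H^*(BK;\mathbb F_2)=\mathbb F_2[x_1,x_2,x_3]/(x_1+x_2+x_3),\qquad \Delta=x_1x_2x_3,\qquad x^V=\prod x_i^{v_i},$$
where $x_i=w_1(\sigma_i)$. Let $\beta$ be the derivation of $\Lambda[\Delta^{-1}]$ with $\beta x_i=x_i^2$. Let $o_i(q)$ be the pole order of $q$ along $x_i$, that is, minus its $x_i$-adic valuation. Put $w_{ij}=x_i^{-1}+x_j^{-1}$.

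Define $\Phi_n=\Phi_n(M)$ as the space of $q\in\Lambda[\Delta^{-1}]$, homogeneous of degree $-n$, such that
$$o_i(q)\le n-\epsilon_i\quad(\text{all } i),\qquad o_i(\beta q)\le n-2\quad(i\in J).\tag{2}$$
There are **two exceptions**: we set $\Phi_1(N)=0$ and $\Phi_1(N_D)=\langle w_{12}\rangle$. Finally, put
$$Z_n(V)=\{q\in\Phi_n: o_i(q)\le v_i\text{ for all }i\},\qquad z_n(V)=\dim Z_n(V).$$

**Theorem A (orders).** *For each of the six functors and all $n,V$,*
$$\ell_n(V)=z_n(V)+z_{n+1}(V)+z^*_{-n}(-V)+z^*_{1-n}(-V)+\sum_i\gamma_i(n-v_i)-(n-s)_+-c_n.\tag{3}$$
*With $d_i=\max(n-v_i,\epsilon_i)$ and $j=\#\{i\in J:d_i\le1\}$, we have*
$$z_n(V)=\Big(2n+1-\sum d_i-\min\Big\{j,\ \big(n-\sum\lfloor d_i/2\rfloor\big)_+\Big\}\Big)_+ ,\tag{4}$$
*except that $z_1=0$ for $N$, and $z_1=[v_1\ge1,\ v_2\ge1,\ v_3\ge-1]$ for $N_D$.*

**Theorem B (groups).** *Let $M=N$ or $N_D$, and $(n,V)\ne(0,0)$. Then $h_n(V)\cong(\mathbb Z/2)^{\ell_n(V)}$, except in the following cases, where $h_n(V)\cong\mathbb Z/4\oplus(\mathbb Z/2)^{\ell_n(V)-2}$.*

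1. *$n=0$ and all $v_i\ge0$, with $v_1v_2v_3=0$ if $M=N$, and $v_3=0$ if $M=N_D$.*
2. *$M=N$, $n\notin\{0,1\}$, and $(v_1,v_2,v_3)$ is a permutation of $(n,m,-m)$ with $|m|\le|n|$ and $m\equiv n\pmod 2$.*
3. *$M=N_D$ and $(v_1,v_2,v_3)$ is $(n,m,-m)$ or $(m,n,-m)$, with $|m|\le|n|$, $m\equiv n\pmod2$, and $m\ne-n$ if $n\le1$.*

For example, for $M=N$ and $V=2\sigma_1+2\sigma_2-2\sigma_3$, the groups $h_{-2},\dots,h_2$ are
$$\mathbb Z/2,\quad 0,\quad (\mathbb Z/2)^2,\quad \mathbb Z/2,\quad \mathbb Z/4\oplus\mathbb Z/2 .$$

We turn to the Mackey structure. For homogeneous $q\in x^{-V}\Lambda$, let $\operatorname{ev}_V(q)\in\mathbb F_2^3$ have $i$-th coordinate $[o_i(q)=v_i]$. This coordinate is the value of the polynomial $x^Vq$ at the generator of $H_i$, so $\operatorname{ev}_V$ is linear. Put
$$E_n(V)=\operatorname{ev}_V Z_n(V)\subseteq\mathbb F_2^3.$$
The projection of $E_n(V)$ to a set $U$ of coordinates has dimension $z_n(V)-z_n(V-\sum_{i\in U}\sigma_i)$. By inclusion–exclusion on supports, the numbers in Theorem A therefore determine $E_n(V)$.

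Call $(M,n,V)$ *normalized* if $n<s$, or if $n=s$ and $Z^*_{-s}(-V)=0$. Suppose both $Z_s(V)$ and $Z^*_{-s}(-V)$ are nonzero. Then $s=0$ and $x^{-V}\in\Phi_0\subseteq\mathbb F_2$, so $V=0$. By (1), it thus suffices to treat normalized triples, apart from $\underline h_0(0;M)=M$.

**Theorem C (Mackey functors).** *Let $M$ be one of the six functors, and let $(M,n,V)$ be normalized. Put*
$$A^+=\{i:n-v_i\in\Gamma_i\},\qquad A^-=\{i:n=s\text{ and } n+1-v_i\notin\Gamma_i\}.$$

**(a) Lower levels.** *The value of $\underline h_n(V)$ at $K/e$ is $\mathbb F_2$ if $n=s$, and zero otherwise. Its value $L_i$ at $K/H_i$ is cyclic of order $2^{[i\in A^+]+[i\in A^-]}$.*

*If $n=s$, the restriction $L_i\to\mathbb F_2$ is nonzero exactly for $i\in A^+$, and the transfer $\mathbb F_2\to L_i$ is nonzero exactly for $i\in A^-$. If $L_i=\mathbb Z/4$, the Weyl group acts by $(-1)^{v_i+v_k}$, for either $k\ne i$.*

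**(b) Maps to and from the top level.** *Put $L=\bigoplus L_i$. It has the subgroup $L^-=\mathbb F_2^{A^-}$ and the quotient $L^+=L/L^-=\mathbb F_2^{A^+}$.*

- *The kernel $T$ of $\operatorname{tr}:L\to h_n(V)$ is the preimage of $E_{n+1}(V+\bar\rho)\subseteq L^+$.*
- *If $n<s$, the image $R$ of $\operatorname{res}:h_n(V)\to L$ is $E_n(V)$.*
- *If $n=s$, then $R$ is generated by $L^-\cap E^*_{1-n}(\bar\rho-V)^\perp$, together with a triple of generators of the $L_i$ when $Z_n(V)\neq0$. Here $\perp$ refers to the standard pairing on $\mathbb F_2^3$.*

**(c) Presentation.** *Let $\nu=\operatorname{res}\circ\operatorname{tr}:L\to L$, which is given by (a) and the double coset formula. Let $r_1,\dots,r_d\in R$ lift a basis of the $\mathbb F_2$-vector space $R/\nu L$. Then*
$$h_n(V)\cong\frac{L/T\oplus\mathbb Z\{\xi_1,\dots,\xi_d\}}{(2\xi_\alpha+\bar r_\alpha)}\oplus(\mathbb Z/2)^{\ell_n(V)-d-\log_2|L/T|}.$$
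*The transfer is the evident map from $L$. The restriction is $\nu$ on $L/T$, sends $\xi_\alpha$ to $r_\alpha$, and vanishes on the last summand.*

For example, take $M=N$, $V=k\bar\rho$ and $n=k\ge3$. Then $R=T=L=\mathbb F_2^3$ and $\ell_k=2k-2$. This is the functor $\phi^*_{LDR}\underline{\mathbb F}_2\oplus\underline g^{2k-5}$ found in [GKM].

For $M=N$ or $N_D$, let $P=\#\{i\in J:v_i>0\}$ and $Q=\#\{i\in J:v_i<0\}$. Define
$$\iota_n=\#\{i\in J: 0<n\le v_i\text{ or }v_i\le n<0\}\quad(|n|\ge2),\qquad \iota_{-1}=(Q-1)_+,$$
$$(\iota_0,\iota_1)=\begin{cases}\big(2+[P=0]+[Q=0],\ (P-1)_+\big)&M=N,\\ \big(1+[Q=0],\ P\big)&M=N_D.\end{cases}$$

**Theorem D (products and comparison).** *Let $M=N$ or $N_D$.*

**(a)** *The quotient of $\pi^K_\star HM$ by its homogeneous nilpotent elements is the domain*
$$\bigoplus_{n,V}Z_n(V)\,a_1^{v_1}a_2^{v_2}a_3^{v_3}\ \subset\ \Lambda[\Delta^{-1}][a_1^{\pm1},a_2^{\pm1},a_3^{\pm1}].$$

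**(b)** *The map $h_n(V;M)\to h_n(V;F)$ has cokernel of length $u_n$ and kernel of length $\iota_n-u_{n+1}$, where*
$$u_n=\begin{cases}z_n^F(V)-z_n^M(V)&n\ge1,\\ \iota_{n-1}+z^{F^*}_{1-n}(-V)-z^{M^*}_{1-n}(-V)&n\le0.\end{cases}$$
*The map of Mackey functors is an isomorphism if and only if $u_n=0$, $u_{n+1}=\iota_n$, and $n\ne v_i+[s>v_i]$ for all $i\in J$.*

For the last theorem, let $G$ be any elementary abelian $p$-group and $V$ an actual real representation. For $H'\le H$, let $m(H,H')$ be the number of orbits with stabilizer $H'$ in the $H$-set $\operatorname{Map}(H,\{1,\dots,p\})$. Thus $m(H,H)=p$.

For each subspace $W$ of the form $V^H$, put $\mathcal S_W=\{H:V^H=W\}$. Let $C_W$ be the cokernel of
$$\Theta_W:\mathbb Z[\mathcal S_W]\to\mathbb Z[\mathcal S_W],\qquad H\mapsto\sum_{H'\le H,\ H'\in\mathcal S_W}m(H,H')\,H'.$$
It has order $p^{|\mathcal S_W|}$.

**Theorem E (all ranks).** *There is an isomorphism*
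$$\pi^G_{n-V}HN_e^G\mathbb F_p\cong\bigoplus_W\widetilde H_n(S^W/G;C_W).$$
*If $V$ contains every nontrivial irreducible representation, this group is $\bigoplus_{H\le G}\widetilde H_n(S^{V^H}/G;\mathbb F_p)$. If moreover $p=2$, the Poincaré polynomial is*
$$\sum_{H\le G}t^{\operatorname{rk}(G/H)}\,\mathsf T_{V^H}(0,t),$$
*where $\mathsf T_W$ is the Tutte polynomial of the binary matroid of characters of $W$, listed with multiplicity.*

For $G=C_2^3$ and the reduced regular representation, this polynomial is $1+7t^3+3t^4+6t^5+3t^6+t^7$.

## 3. The Borel map

We use the following description from [GKM, §2]. The functors $N$ and $N_D$ are successive quotients of the Burnside Green functor, so their Weyl actions are trivial. Both have value $\mathbb F_2$ at $K/e$. For $i\in J$, the value at $K/H_i$ is $\mathbb Z/4$, with surjective restriction to $K/e$ and injective transfer from $K/e$. The restriction of $N_D$ to $H_3$ is constant.

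Let $t_i$ be the class of $K/H_i$. Then
$$N(K/K)=\mathbb Z/8\{1\}\oplus\mathbb Z/2\{t_1+2,\ t_2+2\},\qquad 2+t_1+t_2+t_3=0,\tag{5}$$
$$N_D(K/K)=\mathbb Z/4\{1\}\oplus\mathbb Z/2\{t_1+2\},\qquad t_1=t_2,\quad t_3=2.$$
Each $t_i$ restricts to $2$ at each $H_j$. We use none of the homotopy calculations of [GKM].

Call a Mackey functor $M$ *admissible* if its values are finite 2-groups, $M(K/e)=\mathbb F_2$, and $\ker\operatorname{res}^{H_i}_e=\operatorname{im}\operatorname{tr}_e^{H_i}$ for each $i$. This class is closed under duality and contains our six functors.

For admissible $M$, let $\Gamma_i$ consist of all integers $\ge2$, together with $0$ if $\operatorname{res}^{H_i}_e\ne0$, and $1$ if $\operatorname{tr}_e^{H_i}=0$. This agrees with §2. Moreover,
$$k\in\Gamma_i^*\iff 1-k\notin\Gamma_i.$$

Passage to homotopy fixed points gives the *Borel map*
$$b:h_n(V)\longrightarrow H^{-n}(BK^{-V};\mathbb F_2)=x^{-V}\Lambda_{s-n},$$
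where we identify the Thom class with $x^{-V}$. Under this identification $Sq^1=\beta$, because $\beta x^{-V}=w_1(-V)x^{-V}$. The Euler class $a_i:S^0\to S^{\sigma_i}$ satisfies $b(a_i\xi)=b(\xi)$.

Let $B_n(V)$ be the image of $b$, and let $B_n=\bigcup_VB_n(V)$, a directed union.

Write $L_i(n,V)=\underline h_n(V)(K/H_i)$. Let $L_i^-$ and $L_i^+$ be the kernel and image of its Borel map
$$b_i:L_i(n,V)\to H^{s-n}(BH_i;\mathbb F_2)\subseteq\mathbb F_2.$$
The cofibre sequence $K/H_{i+}\to S^0\to S^{\sigma_i}$ gives a long exact sequence
$$\cdots\to h_n(V-\sigma_i)\xrightarrow{a_i}h_n(V)\xrightarrow{\operatorname{res}_i}L_i(n,V)\cong L_i(n-1,V-\sigma_i)\xrightarrow{\operatorname{tr}_i}h_{n-1}(V-\sigma_i)\to\cdots\tag{6}$$

**Lemma 1.** *Let $M$ be admissible.*

1. *$L_i^+\neq0$ exactly when $n\le s$ and $n-v_i\in\Gamma_i$. If $n<s$, then $L_i^-=0$.*
2. *If $n=s$, then $L_i^-=\ker\operatorname{res}_e^{H_i}=\operatorname{im}\operatorname{tr}_e^{H_i}$.*
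3. *Duality pairs $L_i^-(n,V;M)$ perfectly with $L_i^+(-n,-V;M^*)$. Hence $L_i^-$ has length $[n\ge s]\,[n+1-v_i\notin\Gamma_i]$.*

*Proof.* Put $k=n-v_i$ and $m=s-v_i$. Then $L_i=\pi_k^{H_i}(S^{m\sigma}\wedge HM)$, where $\sigma$ is the sign representation of $H_i$. When $k=m$, the map $b_i$ is restriction to the trivial group.

For $m>0$ the cellular complex, in degrees $0,\dots,m$, is
$$M(K/H_i)\xleftarrow{\operatorname{tr}}\mathbb F_2\xleftarrow{0}\mathbb F_2\xleftarrow{0}\cdots\xleftarrow0\mathbb F_2 .$$
By admissibility, its homology is $\mathbb F_2$ in the degrees $k\le m$ lying in $\Gamma_i$, and zero otherwise. Each generator is $a_\sigma^{m-k}$ times a class on $S^{k\sigma}$ with nonzero underlying restriction. So $b_i$ is injective. In degree $k=m$ the transfer vanishes, since $\operatorname{res}\operatorname{tr}=0$ on $\mathbb F_2$. This proves (1) and (2) of the lemma for $m>0$.

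For $m=0$ they hold by definition. For $m<0$ the groups vanish when $k<m$. When $k=m<0$, duality shows that the transfer is onto and the restriction is zero.

In part 3, both groups vanish if $n<s$. If $n>s$, they are the whole of $L_i$ and its dual. If $n=s$, use part 2. ∎

**Lemma 2.** *Let $M$ be admissible and $\xi\in h_n(V)$.*

1. *$b_i(\operatorname{res}_i\xi)=\operatorname{ev}_V(b\xi)_i$.*
2. *If $n<s$ and $o_i(b\xi)<v_i$, then $\xi$ is divisible by $a_i$.*
3. *$B_n(V)=\{q\in B_n:o_i(q)\le v_i\text{ for all }i\}$.*
4. *If $0\neq q\in B_n$, then $n-o_i(q)\in\Gamma_i$.*

*Proof.* Part 1 is naturality of the Borel map. Part 2 follows from part 1, Lemma 1(1) and (6).

For part 3, suppose that $0\ne q\in B_n(W)$ and $o_i(q)<w_i$, where $W=\sum w_i\sigma_i$. The polynomial $x^Wq$ is divisible by $x_i$, so $n<\sum w_k$. By part 2, $q\in B_n(W-\sigma_i)$. Now descend from a large $W$ to $V$.

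For part 4, take $v_k=o_k(q)$ for all $k$. Parts 3 and 1 give $L_i^+(n,V)\ne0$, and Lemma 1 applies. ∎

## 4. Proof of Theorem A

Put $y_n(V)=\dim B_n(V)+\dim B^*_{1-n}(-V)$.

**Proposition 3.** *For admissible $M$ there are integers $c_n$, independent of $V$, such that*
$$\ell_n(V)=y_n(V)+y_{n+1}(V)+\sum_i\gamma_i(n-v_i)-(n-s)_+-c_n.\tag{7}$$
*For our six functors they are the integers in the table.*

*Proof.* Fix $i$ and write $\delta f=f(V)-f(V-\sigma_i)$. Let $r_n$ be the length of the image of $\operatorname{res}_i$ in (6).

By Lemma 2, the projection of this image to $L_i^+$ has length $\dim B_n(V)-\dim B_n(V-\sigma_i)$. Its intersection with $L_i^-$ is the kernel of $\operatorname{tr}_i$ on $L_i^-$. By Lemma 1(3), and Lemma 2 for $M^*$, the image of $L_i^-$ under this transfer has length
$$\dim B^*_{1-n}(\sigma_i-V)-\dim B^*_{1-n}(-V).$$
Therefore $r_n=\delta y_n+\dim L_i^-(n,V)$. Exactness of (6) and Lemma 1 now give
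$$\begin{aligned}\delta\ell_n&=r_n+r_{n+1}-\log_2|L_i(n+1,V)|\\&=\delta y_n+\delta y_{n+1}+\dim L_i^-(n,V)-\dim L_i^+(n+1,V)\\&=\delta y_n+\delta y_{n+1}+[n\ge s]-[n+1-v_i\in\Gamma_i].\end{aligned}$$
This is $\delta$ of the right side of (7). Since this holds for every $i$ and $V$, formula (7) follows.

To find $c_n$, set $V=0$. There $y_0=[\operatorname{res}^K_e\ne0]$, $y_1=[\operatorname{tr}_e^K\ne0]$, and all other $y_n$ vanish. Also $\ell_n=0$ for $n\neq0$. For $N,N^*,N_D,N_D^*,F,F^*$, the triples $(y_0,y_1,\ell_0)$ are respectively
$$(1,1,5),\ (1,1,5),\ (1,0,3),\ (0,1,3),\ (1,0,1),\ (0,1,1).$$
Substitution in (7) gives the table. ∎

Suppose that all $v_i\ge\max(n+1,1)$. Lemma 2 gives $B_n(V)=B_n$ and $B_{n+1}(V)=B_{n+1}$. The starred terms in (7) vanish because $s>n$. For such $V$, formula (7) becomes
$$\dim B_{n+1}=c_n+\log_2\big|\ker\big(b:h_n(V)\to B_n\big)\big|.\tag{8}$$
This bounds $B_{n+1}$ from below. The next two lemmas bound it from above.

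**Lemma 4.** *For our six functors, every $q\in B_n$ satisfies (2).*

*Proof.* The first condition follows from Lemma 2(4).

Fix $i\in J$. Let $F'\subset\underline{\mathbb Z/4}$ be the sub-Mackey functor that is zero at $K/K$ and $K/H_i$, and is $2\mathbb Z/4$ at the other three levels. Put $M'=\underline{\mathbb Z/4}/F'$.

Define $M\to M'$ at the level $K/H$ by restriction to $H\cap H_i$. This commutes with restrictions. It commutes with transfers by the double coset formula, since the Weyl actions are trivial and $\operatorname{tr}_e^{H_i}(1)=2$. At $K/e$ it is the identity. Hence $q\in B_n(M')$.

On Borel cohomology, the connecting map of $0\to F'\to\underline{\mathbb Z/4}\to M'\to0$ is $Sq^1$. Thus $\beta q\in B_{n-1}(F')$. The functor $F'$ is admissible, with $\Gamma_i(F')=\{1,2,\dots\}$. Lemma 2(4) gives $o_i(\beta q)\le n-2$. ∎

**Lemma 5.** *The space of $q$ of degree $-n$ satisfying (2) and $o_i(q)\le v_i$ for all $i$ has the dimension given in (4).*

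*Proof.* The derivation $\beta$ does not increase pole orders, and $\beta^2=0$ and $\beta\Delta=0$.

Let $f$ be homogeneous of even degree with $\beta f=0$. In the coordinates $x=x_1$, $y=x_2$ we have $x^2f_x+y^2f_y=0$, and Euler's identity gives $xf_x+yf_y=0$. So both partial derivatives vanish, and $f$ is a square. Consequently, an element $q$ of degree $-m$ satisfies $\beta q=0$ if and only if $\Delta^mq$ is a square.

Let $\mathcal O$ be the space of $q$ of degree $-n$ with $o_i(q)\le n-d_i$ for all $i$. Its dimension is $(2n+1-\sum d_i)_+$. We may assume this is positive, since otherwise (4) also gives zero. Put
$$\kappa=n+1-\sum\lceil d_i/2\rceil,\qquad \mu=n-\sum\lfloor d_i/2\rfloor .$$
Then $\kappa+\mu=\dim\mathcal O\ge1$ and $-2\le\kappa-\mu\le1$. Hence $\kappa,\mu\ge0$.

The kernel of $\beta$ on $\mathcal O$ consists of the elements $\Delta^{-n}g^2$ with $g\in\Lambda_n$ divisible by $\prod x_i^{\lceil d_i/2\rceil}$. It has dimension $\kappa$.

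The image $\beta\mathcal O$ lies in the space of elements $\Delta^{1-n}g^2$ with $g\in\Lambda_{n-1}$ divisible by $\prod x_i^{\lfloor d_i/2\rfloor}$. That space has dimension $\mu$, so it equals $\beta\mathcal O$.

The condition $o_i(\beta q)\le n-2$ says that $x_i$ divides $g$. This is automatic when $d_i\ge2$. The remaining $j$ conditions require a binary form of degree $\mu-1$ to be divisible by $j$ distinct linear forms. They have codimension $\min(j,\mu)$. ∎

**Proposition 6.** *For our six functors, $B_n=\Phi_n$. Hence $B_n(V)=Z_n(V)$.*

*Proof.* For $n\ne1$, Lemma 5 with $d_i=\epsilon_i$ gives $\dim\Phi_n=c_{n-1}$ in each row of the table. Lemma 4 gives $B_n\subseteq\Phi_n$, and (8) gives $\dim B_n\ge c_{n-1}$. So the two spaces agree.

It remains to treat $n=1$. When all $v_i\ge1$, the group $h_0(V)$ is $M(K/K)$ modulo proper transfers. For $N,N^*,N_D,N_D^*,F,F^*$ its length is respectively $1,3,1,1,1,0$. For the duals, we use that the common kernel of the restrictions is $\langle4,t_1+2,t_2+2\rangle$ in $N$ and $\langle t_1+2\rangle$ in $N_D$.

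By (8), $\dim B_1=c_0+\ell_0(V)-\dim B_0$. The respective values are $0,2,1,1,3,0$. By Lemma 5, the spaces defined by (2) have dimensions $2,2,2,1,3,0$. This settles every case except $N_D$.

For $N_D$, the space $B_1$ is a line in $\{0,w_{12},w_{13},w_{23}\}$. It is invariant under the automorphism of $K$ exchanging $H_1$ and $H_2$. So it is $\langle w_{12}\rangle$.

The last assertion is Lemma 2(3). ∎

Propositions 3 and 6 and Lemma 5 prove Theorem A. For the exceptional value for $N_D$, note that $w_{12}=x_3/(x_1x_2)$.

## 5. Proof of Theorem C

**Lemma 7.** *If $n\le s$, the image of $T=\ker(\operatorname{tr}:L\to h_n(V))$ in $L^+=\bigoplus L_i^+$ is $E_{n+1}(V+\bar\rho)$.*

*Proof.* The unit sphere $S(\bar\rho)$ is an octahedron. Its vertex set is $\coprod K/H_i$, and its other cells are free. Inclusion of the vertices induces
$$\phi:L\to\pi_n^K(S(\bar\rho)_+\wedge S^V\wedge HM).$$
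The free cells contribute only in degrees $\ge s+1$. So $\phi$ is onto for $n\le s$ and bijective for $n<s$.

Consider the exact sequence
$$h_{n+1}(V)\xrightarrow{a_1a_2a_3}h_{n+1}(V+\bar\rho)\xrightarrow{\partial}\pi_n^K(S(\bar\rho)_+\wedge S^V\wedge HM)\to h_n(V).$$
The last map composed with $\phi$ is the transfer. Thus $\lambda\in T$ exactly when $\phi\lambda=\partial\xi$ for some $\xi$, and every $\xi$ occurs in this way. It suffices to show that
$$\phi\lambda=\partial\xi\quad\Longrightarrow\quad b_i(\lambda_i)=\operatorname{ev}_{V+\bar\rho}(b\xi)_i .$$

Let $\{i,j,k\}=\{1,2,3\}$. Multiplication by a power of $a_ja_k$ changes neither side of the desired equality. We may therefore assume that $n<s$, that $v_j,v_k>n$, and that $o_j(b\xi)\le v_j$ and $o_k(b\xi)\le v_k$.

Now $L=L_i^+$ by Lemma 1, and $\phi$ is bijective. So $b_i(\lambda_i)=0$ if and only if $\xi$ is divisible by $a_1a_2a_3$. By Lemma 2(2), this holds if and only if $o_i(b\xi)\le v_i$. ∎

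**Part (a).** Lemma 1 gives the orders of the $L_i$, and the restrictions and transfers. It also identifies $L^\pm$ in the theorem with $\bigoplus L_i^\pm$.

An index $i$ lies in $A^+\cap A^-$ exactly when $i\in J$ and $n=s=v_i$. In that case $L_i=M(K/H_i)=\mathbb Z/4$. To find the Weyl action, regard the generator of $H_j$ as an $H_i$-map. It acts as the identity on $HM$ and on $S^{\sigma_j}$, and as $-1$ on $S^{\sigma_i}$. On $S^{\sigma_k}$ it has fixed degree $1$ and underlying degree $-1$. So it is the element $1-\operatorname{tr}_e^{H_i}(1)$ of the Burnside ring, which acts on $\mathbb Z/4$ as $-1$. The total sign is $(-1)^{v_i+v_k}$.

**Part (b).** If $n=s$, the transfer from $K/e$ to $K/K$ is dual to the Borel map on $h_{-s}(-V;M^*)$. That map is zero by normalization. Hence $L^-\subseteq T$ in all normalized cases, and Lemma 7 determines $T$.

By Lemma 2(1), the image of $R$ in $L^+$ is $E_n(V)$. This determines $R$ when $n<s$.

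Let $n=s$. Then $Z_n(V)$ is zero or $\langle x^{-V}\rangle$, so $E_n(V)$ is zero or $\langle(1,1,1)\rangle$. By (1), $R$ is the annihilator of the kernel of the transfer in $\underline h_{-n}(-V;M^*)$. Lemma 1(3), and Lemma 7 applied to $M^*$, then give
$$R\cap L^-=L^-\cap E^*_{1-n}(\bar\rho-V)^\perp .$$
Any lift of $(1,1,1)$ is a triple of generators. Two such triples differ by signs on the summands $\mathbb Z/4$. These signs preserve $T$, $R\cap L^-$ and the data in (a), so the choice does not affect the isomorphism type.

**Part (c).** By (5), the element $2+t_1+t_2+t_3$ acts as zero on $N$, on its quotients, and on their duals. It therefore acts as zero on $HM$. Since $t_i$ acts on homotopy as $\operatorname{tr}_i\operatorname{res}_i$, we obtain
$$2\xi=-\operatorname{tr}(\operatorname{res}\xi)\qquad(\xi\in h_n(V)).\tag{9}$$
Thus $h_n(V)/\operatorname{tr}L$ is an $\mathbb F_2$-vector space, and it maps onto $R/\nu L$.

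Choose $\xi_\alpha$ with $\operatorname{res}\xi_\alpha=r_\alpha$. Complete their classes to a basis of $h_n(V)/\operatorname{tr}L$ by elements whose restrictions lie in $\nu L$. After subtracting transfers, we may assume these further elements have zero restriction. By (9), they then have order two.

Again by (9), the group displayed in (c) maps onto $h_n(V)$. Its order is at most $2^{\ell_n(V)}$, so the map is an isomorphism. The restrictions and transfers are as stated by construction. ∎

## 6. Proof of Theorem B

By (1), it suffices to consider normalized triples with $M\in\{N,N^*,N_D,N_D^*\}$ and $(n,V)\ne(0,0)$. Put $E=E_n(V)$ and $E'=E_{n+1}(V+\bar\rho)$. By (9) and Theorem C,
$$2h_n(V)=\operatorname{tr}R\cong E/(E\cap E').$$

First let $n=0$ and $M\in\{N,N_D\}$. Then $E=0$ unless all $v_i\ge0$. If all $v_i\geq0$, then $E$ is spanned by the indicator vector of $\{i:v_i=0\}$. For $N$ we have $E'=0$. For $N_D$, the space $E'$ is spanned by the indicator vector of $\{i\le2:v_i=0\}$. This gives case 1 of the theorem.

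In all other cases, $\Phi_{n+1}$ is defined by (2). Since $\beta w_{ij}=0$ and $\Delta w_{ij}=x_k^2$, multiplication by $w_{ij}$ maps $Z_n(V)$ into $Z_{n+1}(V+\bar\rho)$. On evaluation vectors, it keeps coordinates $i,j$ and kills coordinate $k$. Hence $E'$ contains every vector of $E$ that has a zero coordinate.

We may therefore suppose that some $q\in Z_n(V)$ has $\operatorname{ev}_V(q)=(1,1,1)$. Then $E'$ contains all vectors of even weight. So $2h_n(V)$ is zero if $E'$ contains a vector of odd weight, and is $\mathbb Z/2$ otherwise.

By Lemma 2(4), $n-v_i\in\Gamma_i$ for all $i$. Put $J_0=\{i\in J:v_i=n\}$. An element $q'\in x^{-V-\bar\rho}\Lambda$ of degree $-n-1$ then lies in $\Phi_{n+1}$ exactly when
$$o_i(\beta q')\le n-1\quad\text{for all } i\in J_0.$$

**Suppose $n<s$.** The polynomial $x^Vq$ has no linear factor, so $s-n\ge2$.

- If some $i\notin J_0$, take $q'=x_j^2x_k^{s-n}x^{-V-\bar\rho}$. Its pole orders along $x_j$ and $x_k$ are at most $n-1$.
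- If $J_0=\{1,2,3\}$, then $n\ge1$. Take $q'=x_1^{-n-1}$ for odd $n$, and $q'=x_1^{-n}w_{12}$ for even $n$. In both cases $\beta q'=0$.

In each case $q'\in Z_{n+1}(V+\bar\rho)$, and its evaluation has weight one. Thus $2h_n(V)=0$.

**Suppose $n=s$.** Then $q=x^{-V}$. Evaluation is injective on $\Lambda_2$. So the only possible element with evaluation $(1,1,1)$ is $q'=wq$, where $w=\sum x_i^{-1}$. We have
$$\beta q'=q+w\beta q,\qquad o_i(w\beta q)\le n-1\quad(i\in J).$$
Hence $q'\in\Phi_{n+1}$ exactly when $J_0=\emptyset$.

Now undo the normalization. Apart from case 1, the group $2h_n(V)$ is nonzero exactly when

- $n=s=v_i$ for some $i\in J$, and
- $x^{-V}\in\Phi_n$ or $x^V\in\Phi^*_{-n}$.

Whenever it is nonzero, it has order two.

The first condition says that the other two coordinates are $m$ and $-m$. Since $\beta x^{\pm V}=(\sum v_kx_k)x^{\pm V}$, the $\beta$-condition at $i$ says that $\sum v_kx_k=0$. This means $m\equiv n\pmod2$, and it implies the other $\beta$-conditions.

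The pole bounds say that $|m|\le|n|$. For $N_D^*$ they also exclude $m=-n$, because $\epsilon_3=2$. Finally, the two exceptional spaces $\Phi_1$ exclude $n=1$ for $N$, and $(n,m)=(1,-1)$ for $N_D$. This gives cases 2 and 3. ∎

## 7. Proof of Theorem D

**(a)** The Borel map is multiplicative, and by Proposition 6 its image is the displayed domain. It remains to show that a homogeneous $\xi$ with $b\xi=0$ is nilpotent.

For $N$ and $N_D$ we found $\dim B_{n+1}=c_n$ for every $n$. By (8), $b$ is injective when all $v_i$ are large. So $\xi$ is killed by a power of $a_1a_2a_3$. By Lemma 1(1), each $\operatorname{res}_i\xi$ is killed by a power of $a_\sigma$. The underlying restriction of $\xi$ is zero.

Thus all geometric fixed points of the telescope $HM[\xi^{-1}]$ vanish, and the telescope is contractible. The unit therefore dies at a finite stage, which means that $\xi$ is nilpotent.

**(b)** Let $I=\ker(M\to F)$. Then $I(K/e)=0$, and $I(K/H_i)$ is $\mathbb F_2$ for $i\in J$ and zero otherwise. The group $I(K/K)$ has length 4 for $N$ and length 2 for $N_D$. For $i\in J$, the restrictions $I(K/K)\to\mathbb F_2$ are all the same surjection. Each transfer sends the generator to $4$, which is nonzero in $N$ and zero in $N_D$.

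Give $S^V=\bigwedge S^{v_i\sigma_i}$ the product cell structure. The non-free cells are one fixed 0-cell and, for each $i$, one $K/H_i$-cell in each nonzero dimension between $0$ and $v_i$, inclusive. With coefficients in $I$, the only nonzero differentials are the transfers into degree 0 and the restrictions out of degree 0. Hence $h_n(V;I)$ has length $\iota_n$.

Let $u_n$ be the length of the cokernel of $h_n(V;M)\to h_n(V;F)$. The long exact sequence shows that the kernel has length $\iota_n-u_{n+1}$, and that
$$u_n+u_{n+1}=\iota_n+\ell_n^F-\ell_n^M.$$
Put $\eta_n=u_n-y_n^F+y_n^M$. By (7),
$$\eta_n+\eta_{n+1}=\iota_n+\#\{i\in J:v_i<n\}-c_n^F+c_n^M .$$
Since $\eta_n=0$ for large $n$, descending induction gives
$$\eta_n=0\ \ (n\ge2),\qquad \eta_1=z_0^{M^*}(-V),\qquad\eta_n=\iota_{n-1}\ \ (n\le0).$$
Here $z_0^{M^*}(-V)$ is $[P=0]$ for $N$ and $0$ for $N_D$. The spaces $Z_n$ vanish for $n<0$, while $z_0^F=z_0^M$ and $z_0^{F^*}=0$. The stated formula for $u_n$ follows.

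The map is an isomorphism at $K/e$, and at $K/H_i$ for $i\notin J$. For $i\in J$, the fibre at level $K/H_i$ has a single homotopy group $\mathbb F_2$, in degree $v_i$. So the map at that level fails to be an isomorphism in exactly one degree. By Lemma 1, this degree is $v_i+1$ if $s>v_i$, and $v_i$ otherwise. ∎

## 8. Proof of Theorem E

Write $\mathcal N=N_e^G\mathbb F_p$. It is the quotient of the Burnside Tambara functor $\underline A$ by the Tambara ideal generated by $p\in\underline A(G/e)$, because both have the same universal property; compare [GKM, §2]. Its restriction to $H$ is $N_e^H(\mathbb F_p^{\otimes[G:H]})=N_e^H\mathbb F_p$.

We use the following theorem of Brun [Br]. Consider the left adjoint of evaluation at $H/e$, where evaluation is viewed as a functor from $H$-Tambara functors to commutative rings with $H$-action. On a ring $R$ with trivial action, this left adjoint has top value the Witt ring $\mathbb W_H(R)$ of Dress and Siebeneicher [DS]. As a set, $\mathbb W_H(R)$ is a product of copies of $R$ indexed by the conjugacy classes of subgroups of $H$.

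A ring map out of $\mathbb F_p$ is automatically equivariant. So this left adjoint sends $\mathbb F_p$ to $N_e^H\mathbb F_p$. Therefore
$$|\mathcal N(X)|=p^{\operatorname{rank}\underline A(X)}$$
for every finite $G$-set $X$.

**A resolution.** As a covariant functor of $X$,
$$\underline A(X)=\bigoplus_{H\le G}\mathbb Z[X^H/G].$$
The generator $x_H$ is the transfer of $1$ along $x:G/H\to X$. Define
$$\Theta(x_H)=\operatorname{tr}_x\big(\operatorname{nm}_e^H(p)\big)=\sum_{H'\le H}m(H,H')\,x_{H'} .$$
This is modelled on the Teichmüller map of [DS].

The map $\Theta$ is natural in $X$, and it is triangular with $p$ on the diagonal. Its image vanishes in $\mathcal N(X)$, since $p=0$ in $\mathcal N(G/e)$. Comparing orders gives an exact sequence of covariant functors
$$0\to\underline A\xrightarrow{\Theta}\underline A\to\mathcal N\to0 .$$

Bredon homology of a $G$-space uses only this covariant structure. So $\pi_*^G(S^V\wedge H\mathcal N)$ is the homology of the mapping cone of $\Theta$ on
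$$\bigoplus_H\widetilde C_*(S^{V^H}/G;\mathbb Z).$$
The component of $\Theta$ from $H$ to $H'$ is $m(H,H')$ times the map induced by the inclusion $S^{V^H}/G\to S^{V^{H'}}/G$.

**The splitting.** We claim that this inclusion is null-homotopic whenever $V^H\ne V^{H'}$.

Choose a unit vector $u$ in an irreducible summand of $V^{H'}$ on which $H$ acts nontrivially. The kernel $G_0$ of that summand has index $p$, so $G=G_0H$. For $g=g_0h$ and $v\in V^H$, we have $gv+tu=g_0(v+tu)$. Hence
$$v\longmapsto v+tu,\qquad 0\le t\le\infty,$$
is well defined on orbit spaces. Since $u\perp V^H$, it extends to a based null-homotopy on the one-point compactifications. This proves the claim.

It follows that $\Theta$ is chain homotopic to the map $\bigoplus_W\operatorname{id}\otimes\Theta_W$ on $\bigoplus_W\widetilde C_*(S^W/G)\otimes\mathbb Z[\mathcal S_W]$. Each $\Theta_W$ is injective. So the mapping cone is quasi-isomorphic to $\bigoplus_W\widetilde C_*(S^W/G)\otimes C_W$, which proves the first assertion.

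If $V$ contains every nontrivial irreducible representation, the subspaces $V^H$ are distinct. Then every $C_W$ is $\mathbb F_p$, which proves the second assertion.

**The Poincaré polynomial.** Let $p=2$, and let $G$ have rank $r$ and act faithfully on $W$. It remains to show that the reduced mod 2 Poincaré polynomial $P_G(W)$ of $S^W/G$ is $t^r\mathsf T_W(0,t)$. The computation of such quotients by Tutte polynomials is due to Swartz [Sw]; we include a short proof.

Write $W=W'\oplus\lambda$ with $\lambda$ one-dimensional.

- If $\lambda$ is trivial (a loop), then $P_G(W)=tP_G(W')$.
- If $W'$ is not faithful ($\lambda$ is a coloop), some element of $G$ acts trivially on $W'$ and by $-1$ on $\lambda$. Then $S^W/G=(S^{W'}/G)\wedge[0,\infty]$ is contractible, so $P_G(W)=0$.

For the remaining case, note that $\widetilde H_*(S^W/G;\mathbb F_2)=\pi_*^G(S^W\wedge H\underline{\mathbb F}_2^{\,*})$. We show that the Borel map on these groups is injective for faithful $W$, by induction on $r+\dim W$.

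This is clear if $r=0$. Otherwise choose $\lambda$ nontrivial. The coloop case is trivial, so assume that $W'$ is faithful. A class in the kernel restricts to zero on $\ker\lambda$, by induction. So it has the form $a_\lambda\xi'$. The Euler class of $\lambda$ is not a zero divisor in $H^*(BG;\mathbb F_2)$. Hence $\xi'$ is in the kernel for $W'$, and it is zero by induction.

Consequently, multiplication by $a_\lambda$ is injective whenever $\lambda$ is nontrivial and $W'$ is faithful. The analogue of (6) then gives
$$P_G(W)=P_G(W')+tP_{\ker\lambda}(W').$$
Together with the loop and coloop cases and $P_e(0)=1$, this is the deletion–contraction recursion for $t^r\mathsf T_W(0,t)$. Applying the formula to the faithful $G/H$-representations $V^H$ completes the proof. ∎
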